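\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{An elementary proof of the Levin--Lewis mapping theorems
for extensional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems by which Levin and
Lewis extended the Pasynkov--Toru\'nczyk theorem to extensional dimension.
The proofs use no continuum theory, no splitting or union theorem and no
general position.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45.
\end{abstract}

\section{Introduction}

Throughout, spaces other than CW-complexes are separable and metrizable,
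CW-complexes are non-empty, and $I=[0,1]$. Function spaces carry the uniform
metric, and ``almost every'' means ``outside a set of first category''.
A map is light if its fibers have dimension $\le 0$.

For a CW-complex $K$, the inequality $\edim X\le K$ says that every map from
a closed subset of $X$ to $K$ has an extension over $X$. It reduces to
$\dim X\le n$ when $K=S^n$. For a map $f$ we write $\edim f\le K$, or
$\dim f\le n$, when all fibers of $f$ satisfy the corresponding inequality.
The suspension $\Sigma K$ is $K\times I$ with each end collapsed to a point.

Levin and Lewis \cite{LL} found the following counterpart of the Hurewicz
formula $\dim X\le\dim Y+\dim f$.

\begin{theorem}\label{hur}{\rm(\cite[Theorem 1.5]{LL})}
Suppose that $f:X\to Y$ is a map between compacta, $\edim f\le K$ with $K$
countable, and $\edim Y\le L$. Then $X\times I$ is the union of a set of
$\edim\le K$ and a set of $\edim\le L$, and so $\edim(X\times I)\le K*L$.
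\end{theorem}

Their starting point was a theorem of Pasynkov \cite{Pa} and Toru\'nczyk
\cite{To}.

\begin{theorem}\label{pt}
For a map $f:X\to Y$ between finite dimensional compacta, $\dim f\le n$ holds
exactly when $f$ is light off a $\sigma$-compact set of dimension $\le n-1$,
and exactly when $(f,g):X\to Y\times I^n$ is light for some (equivalently,
almost every) map $g:X\to I^n$.
\end{theorem}

The main results of \cite{LL} are the next two theorems. The first generalizes
Theorem \ref{pt}, and the second implies Theorem \ref{hur}. Our purpose is to
prove both in full by elementary means.

\begin{theorem}\label{A}{\rm(\cite[Theorem 1.8]{LL})}
Given a map $f:X\to Y$ between compacta and a CW-complex $K$, introduce the
conditions

(1) $\edim f\le\Sigma K$;

(2) $f$ is light on $X\sm A$ for some $\sigma$-compact $A\subset X$ with
$\edim A\le K$;

(3) $\edim(f,g)\le K$ for almost every $g\in C(X,I)$;

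(3$'$) $\edim(f,g)\le K$ for some $g\in C(X,I)$.

\noindent
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) and
(3)$\Rightarrow$(3$'$)$\Rightarrow$(1) always hold. When $\dim Y<\infty$ and
$K$ is countable, (1)$\Rightarrow$(3) holds as well, and the four conditions
are equivalent.
\end{theorem}

\begin{theorem}\label{B}{\rm(\cite[Theorem 1.9]{LL})}
Given a map $f:X\to Y$ between compacta and a CW-complex $K$, put
$X_*=X\times I$ and $f_*(x,t)=f(x)$, and introduce the conditions

(0) $\edim f\le K$;

(1) $\edim f_*\le\Sigma K$;

(2) $f_*$ is light on $X_*\sm A$ for some $\sigma$-compact $A\subset X_*$ with
$\edim A\le K$;

(2$'$) condition (2) holds with $A$ a countable union of compacta, every
component of which has a light map into a fiber of $f$;

(3) $\edim(f_*,g)\le K$ for almost every $g\in C(X_*,I)$.

\noindent
One always has
(0)$\Rightarrow$(3)$\Rightarrow$(2$'$)$\Rightarrow$(2)$\Rightarrow$(1).
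\end{theorem}

In \cite{LL} the implication (1)$\Rightarrow$(3) of Theorem \ref{A} is
assembled from a finite-to-one map of a Cantor set onto $Y$, Dranishnikov's
splitting theorem \cite{Dr} and a general position theorem on finite-to-one
maps. The other implications use Dydak's union theorem \cite{Dy} and the
genericity of Bing maps and of Krasinkiewicz maps. Later generalizations
rest on the same material. Chigogidze and Valov \cite{CV} extend
(1)$\Rightarrow$(3) to $C$-spaces by quoting the finite dimensional case,
and Valov's version of Theorem \ref{B} in \cite{Va} uses Bing maps. The
short argument for Pasynkov's theorem in \cite{TV} concerns covering dimension
only.

None of these tools is needed below. The main observation is that a compactum
which violates $\edim\le K$ does so on arbitrarily many disjoint closed
subsets. To prove (1)$\Rightarrow$(3) it is therefore enough to correct each
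fiber of $(f,g)$ on just \emph{one} of $2(\dim Y+1)$ prescribed disjoint closed
sets. We assign one such set to each color of a cover of $Y\times\R$, and the
corrections cannot interfere with each other. Krasinkiewicz maps are avoided
by using a sequence of functions $g$ in place of a single one. Bing maps are
replaced by functions that are constant on no vertical segment.

Several ingredients are borrowed. Colored covers go back to Kolmogorov and
Ostrand \cite{Os}. Giving each color its own region to work in is familiar
from the theory of $C$-spaces; the closest instance we know is Turygin's
\cite[Lemma 2.3]{Tu}. Baire arguments indexed by disjoint closed sets occur in
\cite[Proposition 3.1]{TV}, and ones indexed by extension problems in
\cite[Section 3]{CV}. Propositions \ref{step} and \ref{part} adapt to
suspensions the way maps into joins are handled in \cite{Dr,Dy}. The sets
$A_k$ of Section 4 come from Sternfeld's Cantor set construction (\cite{St},
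see \cite[Proposition 4.1]{LL}), and for covering dimension the passage
between (2) and (3) is in \cite{St,Le}.

Section 2 recalls how Theorem \ref{hur} follows from Theorem \ref{B}; nothing
later depends on it. Section 3 collects the facts about extension problems
that we need, Section 4 proves Theorems \ref{A} and \ref{B}, and Section 5
comments on the hypotheses.

\section{Applications}

Two results are quoted, for this section only.

\begin{theorem}\label{ol}{\rm(\cite{Ol})}
If $K$ is countable, every subset of a compactum with $\edim\le K$ lies in a
$G_\delta$-subset with $\edim\le K$.
\end{theorem}

\begin{theorem}\label{dy}{\rm(\cite{Dy})}
If $\edim A\le K$ and $\edim B\le L$ for subsets $A,B$ of a metrizable space,
then $\edim(A\cup B)\le K*L$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{hur}} (as in \cite{LL}).
Enlarge the set given by Theorem \ref{B}(2) to a $G_\delta$-set $A$ with
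$\edim A\le K$. Then $X_*\sm A$ is a countable union of compacta on which
$f_*$ is light, so $\edim(X_*\sm A)\le L$ by Propositions \ref{light} and
\ref{basic}(e). Theorem \ref{dy} gives the last assertion. \qed

The other applications in \cite{LL} use Theorem \ref{B} only through its
statement, so they too become independent of Bing and Krasinkiewicz maps.

\section{Extension problems}

Apart from general topology we use three textbook facts.

\medskip
(F1) CW-complexes are absolute neighborhood extensors for metrizable spaces
\cite{Ko}. Hence Borsuk's theorem holds: a map from a closed subset to a
CW-complex is extendable if it is homotopic to an extendable map.

(F2) If $F$ is a compactum, $M\subset F$ and $\dim M\le0$, then between any
disjoint closed sets $E_0,E_1\subset F$ there is a partition missing $M$
\cite{En}. A partition is a closed set whose complement is the union of
disjoint open sets $U_0\supset E_0$ and $U_1\supset E_1$.

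(F3) Every open cover of a compactum of dimension $\le n$ is refined by a
finite closed cover that splits into $n+1$ families, each consisting of
pairwise disjoint sets \cite{Os,En}.

\medskip
Fix a compactum $X$ and a CW-complex $K$. A \emph{problem} is a map
$h:B\to K$ with $B$ closed in $X$. A closed set $F\subset X$ \emph{solves}
$h$ if $h|_{B\cap F}$ extends over $F$, or equivalently if $h$ extends over
$B\cup F$. Thus $\edim F\le K$ if and only if $F$ solves every problem.
We begin with some standard properties.

\begin{proposition}\label{basic}
Let $h$ be a problem and let $F,G\subset X$ be closed.

(a) Solving $h$ passes to closed subsets and to finite disjoint unions.

(b) If $F$ solves $h$, so do all closed sets in some neighborhood of $F$.

(c) If $F$ solves $h$ and $\edim G\le K$, then $F\cup G$ solves $h$.

(d) If $F$ has a map $p$ into a Cantor set with $\edim p\le K$, then
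$\edim F\le K$.

(e) A countable union $A$ of compacta $A_k\subset X$ with $\edim A_k\le K$ has
$\edim A\le K$.
\end{proposition}
\pf Part (a) is clear. For (b) and (c), extend $h$ over $B\cup F$ and then
over a neighborhood, or over $G$, respectively. For (d), given a problem, (b)
splits the Cantor set into finitely many disjoint clopen sets whose preimages
solve it, and (a) applies. For (e), extend a map given on a closed set
$N_0\subset A$ successively over $N_{k-1}\cup A_k$ and then over a closed
neighborhood $N_k$ of this set in $A$. The interiors of the $N_k$ cover $A$.
\qed

\begin{proposition}\label{split}
If $F\subset X$ is closed and $\edim F\not\le K$, then for every $N$ there are
$N$ pairwise disjoint closed subsets of $F$, each with $\edim\not\le K$.
\end{proposition}
\pf It is enough to find two. Call a closed set good if it has $\edim\le K$.
Finite unions of good sets are good by (c), so some point $x\in F$ has no
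good closed neighborhood in $F$. Suppose that all closed subsets of
$F\sm\{x\}$ are good. Any problem is solved by $\{x\}$, hence by a closed
neighborhood $U$ of $x$ in $F$, and hence, by (c), by
$U\cup\overline{F\sm U}=F$. This is a contradiction. So some closed
$G\subset F\sm\{x\}$ is not good. Take $G$ together with a closed neighborhood
of $x$ in $F$ that misses $G$. \qed

Let $\mathcal B$ be the countable family of all finite unions of closures of
members of a countable base of $X$. Between a closed set and any of its
neighborhoods there is a member of $\mathcal B$.

\begin{proposition}\label{count}
If $K$ is countable, there is a countable family $\mathcal H$ of problems such
that every closed set solving all members of $\mathcal H$ has $\edim\le K$.
\end{proposition}
\pf For $B\in\mathcal B$ the maps $B\to K$ form countably many homotopy
classes. Indeed, each of them lands in one of the countably many finite
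subcomplexes $L$, the space $C(B,L)$ is separable, and close maps into $L$ are
homotopic. Let $\mathcal H$ contain one map from each class, for every
$B\in\mathcal B$. By (F1) any problem extends over some $B\in\mathcal B$. The
extension is homotopic to a member of $\mathcal H$, and Borsuk's theorem
applies. \qed

The next two propositions describe the role of the suspension.

\begin{proposition}\label{step}
Let $F\subset X$ be closed with $\edim F\le\Sigma K$, let $h:B\to K$ be a
problem, and let $J\subset\R$ be a closed set missing $Q=a+\varepsilon\Z$,
where $a\in\R$, $\varepsilon>0$. For every map $g:X\to\R$ there is a map
$g':X\to\R$ such that $|g'-g|\le\varepsilon$ and $F\cap g'^{-1}(J)$ solves $h$.
\end{proposition}
\pf For consecutive points $p<q$ of $Q$ put $S=F\cap g^{-1}[p,q]$. Regard
$\Sigma K$ as $K\times[p,q]$ with its ends collapsed, and call the second
coordinate the height. Send $x\in S\cap B$ to $[h(x),g(x)]\in\Sigma K$, and
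send $x\in S\cap g^{-1}\{p,q\}$ to the pole of height $g(x)$. Extend this map
to $\Phi:S\to\Sigma K$ and let $g'$ be the height of $\Phi$ on $S$. The set
$T=S\cap g'^{-1}(J)$ solves $h$, because $\Phi(T)\subset K\times(p,q)$ and the
$K$-coordinate of $\Phi$ equals $h$ on $B\cap T$.

Finitely many sets $S$ cover $F$, and $g'=g$ where two of them meet. So $g'$ is
a map on $F$ with $|g'-g|\le\varepsilon$, and Tietze's theorem extends it over
$X$ with the same bound. The sets $T$ are pairwise disjoint and their union is
$F\cap g'^{-1}(J)$. \qed

\begin{proposition}\label{part}
Let $F$ be a compactum. Suppose that for every problem $h$ in $F$ and all
disjoint closed $E_0,E_1\subset F$, some partition between $E_0$ and $E_1$
solves $h$. Then $\edim F\le\Sigma K$.
\end{proposition}
\pf Let $\varphi:D\to\Sigma K$ be a map of a closed set $D\subset F$, and let
$u:D\to I$ be its height. Put
$$E_0=u^{-1}[0,\tfrac13],\qquad B=u^{-1}[\tfrac13,\tfrac23],\qquad
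E_1=u^{-1}[\tfrac23,1].$$
On $B$ we have $\varphi=(h,u)$ for a problem $h:B\to K$. Take a partition $P$
between $E_0$ and $E_1$ that solves $h$, with sides $U_0,U_1$. Since
$P\cap D\subset B$, we can extend $\varphi$ over $D\cup P$ so that
$\varphi(P)\subset K\times[\frac13,\frac23]$. The closed sets $F_i=P\cup U_i$
cover $F$ and meet in $P$. The height of $\varphi$ is $\le\frac23$ on
$F_0\cap(D\cup P)$ and $\ge\frac13$ on $F_1\cap(D\cup P)$. So these two
restrictions of $\varphi$ land in cones and are null-homotopic. Their
extensions over $F_0$ and $F_1$ combine to an extension over $F$. \qed

The last proposition is a theorem of Dranishnikov and Uspenskij \cite{DU}.
It is not needed for Theorem \ref{A}. We include a proof for completeness and
claim no novelty for it.

\begin{proposition}\label{light}
If $p:Z\to F$ is a light map between compacta and $\edim F\le K$, then
$\edim Z\le K$.
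\end{proposition}
\pf Call a map $w:Z\to I$ special if there is a map $d:F\to I$ with
$w(z)\in\{0,d(p(z))\}$ for all $z$. Special maps separate distinct points
$z,z'$ of one fiber. To see this, cover the fiber by disjoint open sets
$O\ni z$ and $O'\ni z'$, choose $d$ equal to $1$ at $p(z)$ and to $0$ on
$p(Z\sm(O\cup O'))$, and put $w=d\circ p$ on $Z\sm O'$ and $w=0$ on $Z\sm O$.
The complement of the diagonal in $Z\times Z$ is Lindel\"of, so there are
special maps $w_1,w_2,\dots$ for which $(p,w_1,w_2,\dots)$ embeds $Z$ in
$F\times I^\infty$. Identify $Z$ with its image.

Let $r_m:Z\to F\times I^\infty$ replace the coordinates $w_k$, $k>m$, by $0$.
Then $r_m(Z)$ lies in a union of $2^m$ graphs of maps $F\to I^\infty$, so
$\edim r_m(Z)\le K$ by Proposition \ref{basic}(c). Given a problem $h:B\to K$
in $Z$, extend it over a neighborhood $U$ of $B$ in $F\times I^\infty$. For
large $m$ the segments from $b$ to $r_m(b)$, $b\in B$, lie in $U$, so $h|_B$ is
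homotopic to $h\circ r_m|_B$. The latter map extends over $Z$ because
$h|_{r_m(B)}$ extends over $r_m(Z)$. Borsuk's theorem completes the proof. \qed

\section{Proofs of Theorems \ref{A} and \ref{B}}

We may assume $X\ne\emptyset$. The letters (a)--(e) refer to Proposition
\ref{basic}.

\medskip\noindent{\bf Proof of Theorem \ref{A}.}

\noindent{\bf (1)$\Rightarrow$(3)}
We may work in $C(X,\R)$, since the maps into $(0,1)$ form an open subset of
$C(X,\R)$ and a dense open subset of $C(X,I)$. Let $n=\dim Y$ and
$\Lambda=\{0,\dots,n\}\times\{0,1\}$, and take $\mathcal H$ from Proposition
\ref{count}.

A \emph{test} is a family $\tau=(D_\lambda,h_\lambda)_{\lambda\in\Lambda}$ with
pairwise disjoint $D_\lambda\in\mathcal B$ and with $h_\lambda\in\mathcal H$.
A closed set $F\subset X$ \emph{passes} $\tau$ if $F\cap D_\lambda$ solves
$h_\lambda$ for at least one $\lambda$. If $\edim F\not\le K$, then $F$ fails
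some test. Indeed, Propositions \ref{split} and \ref{count} give pairwise
disjoint closed sets $F_\lambda\subset F$ and problems
$h_\lambda\in\mathcal H$ not solved by $F_\lambda$, and we enclose the
$F_\lambda$ in pairwise disjoint sets $D_\lambda\in\mathcal B$. There are only
countably many tests, so it suffices to show that each set
$$\mathcal G_\tau=\{g\in C(X,\R):\ \mbox{all fibers of $(f,g)$ pass }\tau\}$$
is open and dense.

\smallskip
\emph{Openness.} Let $g_k\to g$, and let the fiber $F_k$ of $(f,g_k)$ over
$z_k\in Y\times\R$ fail $\tau$. The $F_k$ are non-empty, so after passing to a
subsequence $z_k\to z$. By compactness, every neighborhood of
$F=(f,g)^{-1}(z)$ contains $F_k$ for large $k$. If $F\cap D_\lambda$ solved
$h_\lambda$, then by (b) so would $F_k\cap D_\lambda$ for large $k$. Hence $F$
fails $\tau$, and $g\notin\mathcal G_\tau$.

\smallskip
\emph{Density.} Fix $g\in C(X,\R)$ and $\varepsilon>0$. The two closed sets
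$$J_j=\{t\in\R:\ \operatorname{dist}(t,\ j\varepsilon/2+\varepsilon\Z)
\ge\varepsilon/4\},\qquad j=0,1,$$
cover $\R$. For $y\in Y$ and $\lambda=(i,j)\in\Lambda$, Proposition \ref{step}
gives a map $g_{y,\lambda}$ with $|g_{y,\lambda}-g|\le\varepsilon$ such that
$f^{-1}(y)\cap g_{y,\lambda}^{-1}(J_j)$ solves $h_\lambda$. By (b) and
compactness, $y$ has a closed neighborhood $V_y$ such that
$$f^{-1}(V_y)\cap g_{y,\lambda}^{-1}(J_j)\ \mbox{ solves }h_\lambda
\quad\mbox{for every }\lambda=(i,j).\eqno(*)$$
By (F3) there is a finite closed cover $\mathcal T_0\cup\dots\cup\mathcal T_n$
of $Y$ such that each $\mathcal T_i$ consists of pairwise disjoint sets and
each member $T$ lies in some $V_{y(T)}$. The closed sets
$$D_\lambda\cap f^{-1}(T),\qquad\lambda=(i,j)\in\Lambda,\quad T\in\mathcal T_i,$$
are pairwise disjoint. By Tietze's theorem there is therefore a map $g'$ with
$|g'-g|\le\varepsilon$ that equals $g_{y(T),\lambda}$ on each of them.

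Given $(y,t)\in Y\times\R$, choose $\lambda=(i,j)$ and $T\in\mathcal T_i$ with
$y\in T$ and $t\in J_j$. Then
$$D_\lambda\cap(f,g')^{-1}(y,t)\subset
f^{-1}(V_{y(T)})\cap g_{y(T),\lambda}^{-1}(J_j),$$
so the left-hand side solves $h_\lambda$ by $(*)$. Thus $g'\in\mathcal G_\tau$.
\qed

\noindent{\bf (3)$\Rightarrow$(2)}
List the pairs of disjoint members of $\mathcal B$ as $(E_k,E_k')$,
$k=1,2,\dots$. The maps in (3) are dense, so we can choose $g_k:X\to I$ with
$\edim(f,g_k)\le K$, $g_k<\frac13$ on $E_k$ and $g_k>\frac23$ on $E_k'$. Take a
Cantor set $C\subset[\frac13,\frac23]$ and a map $\psi$ of $C$ onto $Y$, and put
$$A_k=\{x\in g_k^{-1}(C):\ f(x)=\psi(g_k(x))\},\qquad A=\bigcup_kA_k.$$
The set $A_k$ is compact, and the fiber of $g_k:A_k\to C$ over $c$ is
$(f,g_k)^{-1}(\psi(c),c)$. So $\edim A\le K$ by (d) and (e).

Let $y=\psi(c)$ and $M=f^{-1}(y)\sm A$. No $g_k$ takes the value $c$ on $M$.
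Hence $\{x\in M:g_k(x)<c\}$ is clopen in $M$, contains $M\cap E_k$ and misses
$E_k'$. These sets form a base of $M$, so $\dim M\le0$. \qed

\noindent{\bf (2)$\Rightarrow$(1)}
Let $F$ be a fiber of $f$. Since $\dim(F\sm A)\le0$, by (F2) there is a
partition contained in $A$ between any two disjoint closed subsets of $F$. It
has $\edim\le K$, so Proposition \ref{part} applies. \qed

\noindent{\bf (3)$\Rightarrow$(3$'$)} holds by Baire's theorem. \qed

\noindent{\bf (3$'$)$\Rightarrow$(1)}
Let $F$ be a fiber of $f$, and restrict $g$ to $F$, so that $\edim g\le K$. Let
$h,E_0,E_1$ be as in Proposition \ref{part}, and choose $u:F\to I$ equal to $i$
on $E_i$. By (b) and compactness there is $m$ such that each of the sets
$S_k=g^{-1}[\frac{k-1}m,\frac km]$, $1\le k\le m$, solves $h$. Put
$s_k=\frac13$ for odd $k$ and $s_k=\frac23$ for even $k$. The sets
$S_k\cap u^{-1}(s_k)$ are pairwise disjoint, so by (a) and (c) the set
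$$P=\bigcup_{k=1}^m\Big(S_k\cap u^{-1}(s_k)\Big)\ \cup\
\bigcup_{k=1}^{m-1}\Big(g^{-1}(\tfrac km)\cap u^{-1}[\tfrac13,\tfrac23]\Big)$$
solves $h$. It is the preimage under $(g,u):F\to I^2$ of a square wave that
separates $I\times\{0\}$ from $I\times\{1\}$. Hence $P$ is a partition between
$E_0$ and $E_1$, and Proposition \ref{part} applies. \qed

\noindent{\bf Proof of Theorem \ref{B}.}
Call $g:X_*\to I$ \emph{vertically light} if it is constant on no segment
$\{x\}\times[a,b]$ with $a<b$. For such a $g$, the projection $X_*\to X$ maps
each fiber $(f_*,g)^{-1}(y,t)$ into $f^{-1}(y)$ by a light map, because a subset
of $I$ containing no interval has dimension $\le0$.

Almost every $g$ is vertically light. Indeed, fix rationals $a<b$ in $I$. The
maps that are non-constant on $\{x\}\times[a,b]$ for every $x$ form an open
set, since $X$ is compact. To see that this set is dense, it is enough to
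approximate a map $g$ with $\max g<1$. Let $0<\varepsilon<1-\max g$. By uniform
continuity there are $s\ne s'$ in $[a,b]$ with $|g(x,s)-g(x,s')|<\varepsilon$
for all $x$. Choose $v:I\to[0,\varepsilon]$ with $v(s)=\varepsilon$ and
$v(s')=0$. Then $g(x,t)+v(t)$ belongs to the set.

\smallskip\noindent{\bf (0)$\Rightarrow$(3)}
By Proposition \ref{light}, $\edim(f_*,g)\le K$ for every vertically light $g$.
\qed

\noindent{\bf (3)$\Rightarrow$(2$'$)}
Apply the proof of (3)$\Rightarrow$(2) above to $f_*$. The maps $g_k$ can be
taken vertically light, since the intersection of two residual sets is dense.
The resulting set $A=\bigcup A_k$ satisfies (2). A component of $A_k$ is sent
by $g_k$ to a single point of $C$, so it lies in a fiber of $(f_*,g_k)$. Its
projection to the corresponding fiber of $f$ is light. \qed

\noindent{\bf (2$'$)$\Rightarrow$(2)} is trivial, and
{\bf (2)$\Rightarrow$(1)} is Theorem \ref{A} for $f_*$. \qed

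\section{Remarks}

{\bf Remark 1.}
Each of the two extra hypotheses in (1)$\Rightarrow$(3) of Theorem \ref{A}
serves one purpose. The dimension of $Y$ bounds the number of colors in (F3),
and the countability of $K$ makes the set of tests countable. The proof that
$\mathcal G_\tau$ is open and dense works for any CW-complex $K$ and any
problems $h_\lambda$. We do not know whether countability can be dropped from
the theorem.

\medskip\noindent{\bf Remark 2.}
The extension of (1)$\Rightarrow$(3) to $C$-spaces in \cite{CV} combines a
selection theorem with the case of the projections $I^m\times F\to I^m$, which
is taken from \cite{LL}; see \cite[Lemma 3.4]{CV}. Section 4 supplies an
elementary proof of that input.

\end{document}
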